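# A short proof of Mihalik's semistability theorem for graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihalik determined which graph products of finitely presented groups are semistable at infinity. His proof rests on the Mihalik–Tschantz combination theorem. We give a short direct proof that quotes no combination theorem and no result on the number of ends. The main step pushes a line to infinity across commutator squares, one vertex at a time. This step uses no relations of the vertex groups, so it also applies to finitely generated vertex groups.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V\neq\emptyset$ and a nontrivial group $G_v$ at each vertex. The *graph product* $G$ is the free product of the $G_v$ modulo the relations $[G_v,G_w]=1$ for adjacent $v,w$. For $U\subseteq V$, let $G_U$ be the graph product on the induced subgraph. Killing the other vertex groups retracts $G$ onto $G_U$. The *link* $\operatorname{lk}(v)$ is the set of neighbours of $v$.

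A set $F\subseteq V$, possibly empty, is *spherical* if its vertices are pairwise adjacent and have finite groups. It *separates* if $\Gamma-F$ has at least two components. A vertex $v$ is *bad* if $G_v$ is not semistable and $\operatorname{lk}(v)$ is spherical.

**Theorem** (Mihalik [10, Theorem 1.3]). *Suppose every $G_v$ is finitely presented. Then $G$ is semistable if and only if no vertex is bad.*

The statement in [10] assumes that $\Gamma$ is connected. We do not need this assumption.

### Previous work

Right-angled Artin and Coxeter groups were shown to be semistable in [9]. The only proof of the full theorem that I know is the one in [10]; the result is also recorded in the survey [11, §2.4.18]. That proof analyses a minimal counterexample using:

- the Mihalik–Tschantz theorem that amalgams of finitely presented semistable groups over finitely generated subgroups are semistable, whose proof occupies the memoir [12];
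- a second combination theorem [7], and the semistability of direct products of infinite groups [6];
- Varghese's description of the ends of graph products [13];
- a theorem on splittings over finite groups, proved by proper simplicial approximation and an excision theorem for homotopies [10, Theorem 3.3 and §6].

### What is new

The proof below quotes none of these results. Its new part is Section 2, which treats in a single argument all graphs with no separating spherical set and no spherical link. We construct a height function on $G$ and use it to write down the required proper homotopy. No amalgam over an infinite subgroup is ever considered.

The remaining graphs are handled by passing to a finite-index subgroup that is a vertex group or a free product. The fact needed about free products is known [8; 10, Theorem 3.3], and Section 3 proves it directly. As a by-product, [10, Corollary 1.5(2)] extends to finitely generated vertex groups (Section 5).

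Pushing paths through connected ascending links is an idea from Bestvina–Brady Morse theory [1]. Related link arguments were applied to connectivity at infinity of CAT(0) complexes by Brady–Meier [3] and Brady–McCammond–Meier [2]. For arbitrary vertex groups, word length is not a suitable height because it can have local maxima. Lemma 1 removes this obstacle.

### Conventions and background

A *ray* in a connected, locally finite CW complex $X$ is a proper map $[0,\infty)\to X$. Two rays *converge to the same end* if, for every compact $K$, they eventually lie in the same component of $X-K$. The complex is *semistable* if any two such rays are properly homotopic. Every ray is properly homotopic to an edge-path ray starting at any prescribed vertex, and proper homotopy preserves the end.

A finitely presented group is *semistable* if the universal cover of some, equivalently any, finite connected complex with that fundamental group is semistable [4, §16.5]. Finite groups are vacuously semistable. A finitely presented group is semistable if and only if a given finite-index subgroup is, because a finite cover has the same universal cover.

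The only other input is the normal form for graph products. Consider a word $a_1\cdots a_n$ whose *syllables* $a_i$ lie in $G_{v_i}\setminus\{1\}$, and call $v_i$ the *type* of $a_i$. The word is *reduced* if between any two syllables of the same type $v$ there is a syllable whose type is neither equal nor adjacent to $v$.

**Normal form** (Green [5]). *Every element of $G$ is represented by a reduced word. This word is unique up to repeatedly swapping consecutive syllables of adjacent types.*

## 2. Pushing a line to infinity

In this section the vertex groups need only be finitely generated.

**Lemma 1.** *Every finitely generated group $A$ has a finite generating set $S\not\ni1$ and an injection $\nu\colon A\to\{0,1,2,\dots\}$ with $\nu(1)=0$ and the following property. If $A$ is infinite, then for each $a\in A$ there is $s\in S$ with $\nu(as)>\nu(a)$.*

*Proof.* We may assume that $A$ is infinite. Take a finite symmetric generating set $T\not\ni1$, put $S=(T\cup T^2)\setminus\{1\}$, and let $C$ be the Cayley graph for $S$. Then $C-\{1\}$ is connected: each of its vertices is joined to $T$ by a path avoiding $1$, and the elements of $T$ are pairwise adjacent.

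Choose finite sets $\{1\}=K_0\subset K_1\subset\cdots$ with union $A$ such that all components of each $C-K_n$ are infinite. This is possible because deleting a finite set leaves finitely many components, and the finite ones can be added to the set.

Number the elements of $A$ by listing $K_0$, then $K_1\setminus K_0$, and so on. List $K_{n+1}\setminus K_n$ in order of nonincreasing distance to $A\setminus K_{n+1}$, measured in $C-K_n$. These distances are finite by the choice of $K_n$. For $a\in K_{n+1}\setminus K_n$, the next vertex on a shortest such path is listed after $a$. For $a=1$, every neighbour is listed later. ∎

### The height function

Choose $S_v$ and $\nu_v$ for each $G_v$ by Lemma 1. For a reduced word $g=a_1\cdots a_n$, define the *height*

$$h(g)=\nu_{v_1}(a_1)+\dots+\nu_{v_n}(a_n).$$

This is well defined by the normal form. Only finitely many elements lie below any given height, since each syllable contributes at least $1$ and the $\nu_v$ are injective.

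Call a syllable of a reduced word *terminal* if its type is adjacent to the types of all later syllables. Swaps preserve this property, and distinct terminal syllables have adjacent types. Let $g_v$ be the terminal syllable of $g$ of type $v$, or $1$ if there is none. Thus

$$\text{the vertices } v \text{ with } g_v\ne1 \text{ are pairwise adjacent.}\tag{1}$$

Let $s\in G_v$. After swaps, $g$ has a reduced word $u\cdot g_v$, and then $u\cdot(g_vs)$ is a reduced word for $gs$. In each word the last entry is omitted if it is trivial. Comparing the two words gives

$$h(gs)-h(g)=\nu_v(g_vs)-\nu_v(g_v),\tag{2}$$

$$(gs)_w=g_w\quad\text{for all } w\in\operatorname{lk}(v).\tag{3}$$

### The homotopy

Fix any finite set of relators of $G$ in the generators $\bigcup_v S_v$ that includes $[s,t]$ whenever $s\in S_v$, $t\in S_w$ and $v,w$ are adjacent. Let $X$ be the Cayley graph with a 2-cell attached at each vertex for each of these relators. We call the commutator cells *squares*. If the $G_v$ are finitely presented, we take the relators of a finite presentation, so that $X$ is the universal cover of a finite complex with fundamental group $G$.

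A *letter of type $v$* is a generator in $S_v$ or its formal inverse. A letter $s$ *ascends* at $g$ if $h(gs)>h(g)$. We need two observations.

**(a)** The two ends of an edge of $X$ have different heights. This follows from (2), since $\nu_v$ is injective.

**(b)** If $s$ and $t$ have adjacent types and both ascend at $g$, then $g$ is strictly the lowest vertex of the square $g,gs,gst,gt$. Indeed, $t$ also ascends at $gs$, by (2) and (3).

**Proposition 2.** *Suppose that no spherical set separates $\Gamma$ and no link is spherical. Then any two rays in $X$ are properly homotopic.*

*Proof.* Let $N(g)$ be the union of the closed edges and squares containing $g$.

*Step 1. If $s$ and $t$ ascend at $g$, then the two-edge path $gs,g,gt$ is homotopic in $N(g)$, relative to its endpoints, to an edge path whose vertices are all higher than $g$.*

Let $F$ be the set of $v\in V$ such that no letter of type $v$ ascends at $g$. Let $v\in F$. By (2) and Lemma 1, $G_v$ is finite. Also $g_v\ne1$, since otherwise every letter of type $v$ would ascend. By (1), $F$ is spherical.

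Hence $\Gamma-F$ is connected. Moreover, every vertex has a neighbour outside $F$, since its link is not spherical. So there is a walk in $\Gamma-F$ of length $k\ge1$ from the type of $s$ to the type of $t$. Along it, choose letters $s=s_0,s_1,\dots,s_k=t$ that ascend at $g$. Consecutive letters span squares at $g$, and pushing the given path across these squares gives

$$gs_0,\ \ gs_0s_1,\ \ gs_1,\ \ gs_1s_2,\ \ \dots,\ \ gs_{k-1}s_k,\ \ gs_k.$$

By (b), all these vertices are higher than $g$.

*Step 2. Iteration.*

Let $r,r'$ be edge-path rays with the same initial vertex. They form a proper bi-infinite edge path $\ell_0\colon\mathbb R\to X$, with $\ell_0(\tau)=r(\tau)$ and $\ell_0(-\tau)=r'(\tau)$ for $\tau\ge0$. List the vertices of $X$ as $x_1,x_2,\dots$ in order of nondecreasing height.

Suppose that $\ell_{n-1}$ is a proper bi-infinite edge path avoiding $x_1,\dots,x_{n-1}$. It visits $x_n$ finitely often. At each visit, the preceding and following vertices come later in the list, so by (a) they are higher than $x_n$. Apply Step 1 at each visit. This gives a homotopy from $\ell_{n-1}$ to a proper edge path $\ell_n$ avoiding $x_1,\dots,x_n$. The homotopy is stationary outside a compact interval, and the points that move stay in $N(x_n)$.

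Run the $n$th homotopy on $\mathbb R\times[n-1,n]$. Together these give a map $H\colon\mathbb R\times[0,\infty)\to X$ extending $\ell_0$.

The map $H$ is proper. Given a compact set $K$, local finiteness provides $m$ such that $K$ misses $\bigcup_{n>m}N(x_n)$. This union contains $\ell_m$ and all the later homotopies, so $H^{-1}(K)\subseteq\mathbb R\times[0,m]$. On this strip, $H(\tau,y)=\ell_0(\tau)$ for all sufficiently large $|\tau|$. Thus $H^{-1}(K)$ is compact.

Finally, $(\tau,\theta)\mapsto H(\tau\cos\theta,\tau\sin\theta)$, for $\tau\ge0$ and $0\le\theta\le\pi$, is a proper homotopy from $r$ to $r'$. ∎

## 3. Free products

**Lemma 3.** *Let $A$ and $B$ be finitely presented. Then $A*B$ is semistable if and only if both $A$ and $B$ are.*

*Proof.* Join finite presentation complexes for $A$ and $B$ by an edge, and let $Z$ be the universal cover. It consists of *pieces*, which are copies of the two universal covers, joined by edges called *bridges*. Collapsing each piece to a point gives a tree.

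For a piece $Y$, call the closures of the components of $Z-Y$ its *branches*. They are disjoint and simply connected, and each meets $Y$ in one vertex, its *root*. A compact set meets only finitely many of them. Let $p\colon Z\to Y$ be the retraction that collapses each branch to its root. A path from $Y$ can enter a branch only through its root, so

$$p(P)\subseteq P\quad\text{whenever $P$ is the image of a path that meets } Y.\tag{4}$$

Suppose that $Z$ is semistable. Two rays in $Y$ converging to the same end of $Y$ converge to the same end of $Z$, so they are joined by a proper homotopy $H\colon[0,\infty)\times[0,1]\to Z$. Applying (4) to each path $H(\{\tau\}\times[0,1])$ shows that $pH$ is also proper. So every piece is semistable.

Conversely, suppose that every piece is semistable. Let $r,r'$ be edge-path rays that start at the same vertex and converge to the same end of $Z$.

*Case 1: one of the rays, say $r$, visits some piece $Y$ at arbitrarily late times.* Then so does $r'$. Otherwise $r'$ would eventually stay in one branch, whose root would separate a tail of $r'$ from a tail of $r$.

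Each excursion of $r$ out of $Y$ is a loop in a branch. Contract it in that branch, fixing the root. Each branch receives only finitely many excursions, since $r$ is proper. So the contractions form a proper homotopy from $r$ to $pr$. Likewise, $r'$ is properly homotopic to $pr'$.

For compact $K\subseteq Y$, sufficiently late points of $r$ and $r'$ that lie in $Y$ are joined by a path in $Z-K$. By (4), they are also joined in $Y-K$. Thus $pr$ and $pr'$ converge to the same end of $Y$. They are therefore properly homotopic, and so are $r$ and $r'$.

*Case 2: each ray eventually avoids each piece.* Let $e_1$ be the bridge by which $r$ last leaves its initial piece, $e_2$ the bridge by which it last leaves the piece at the other end of $e_1$, and so on. These bridges form a ray in the tree. Let $Z_n$ be the branch beginning with $e_n$, and put $Z_0=Z$. Then $Z_0\supset Z_1\supset\cdots$ are simply connected, and each compact set meets only finitely many of them.

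Each $Z_n$ contains a tail of $r$. Its frontier is at most one point, so it also contains a tail of $r'$. Choose $0=\tau_0<\tau_1<\cdots$ tending to infinity such that both rays lie in $Z_n$ from time $\tau_n$ on. Join $r(\tau_n)$ to $r'(\tau_n)$ by a path $q_n$ in $Z_n$. The loop formed by $q_n$, $q_{n+1}$ and the two rays on $[\tau_n,\tau_{n+1}]$ bounds a disc in $Z_n$. These discs form a proper homotopy from $r$ to $r'$. ∎

## 4. Proof of the theorem

We use induction on $|V|$. The case $|V|=1$ falls under Case 2.

*Case 1: some spherical set $F$ separates $\Gamma$.* Write $V=U\cup W$, where $U$ and $W$ are proper subsets, $U\cap W=F$, and no edge joins $U\setminus F$ to $W\setminus F$. Let $A$ and $B$ be the kernels of the retractions $G_U\to G_F$ and $G_W\to G_F$. Comparing presentations gives

$$G=G_U*_{G_F}G_W=(A\rtimes G_F)*_{G_F}(B\rtimes G_F)=(A*B)\rtimes G_F.$$

Since $G_F$ is finite, $A$, $B$ and $A*B$ have finite index in $G_U$, $G_W$ and $G$ respectively. In particular, they are finitely presented. By Lemma 3, $G$ is semistable if and only if both $G_U$ and $G_W$ are.

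A vertex of $F$ has a finite group, so it is not bad in any of the three graphs. Every other vertex has the same link in $\Gamma$ as in the subgraph on $U$ or $W$ that contains it. So $\Gamma$ has a bad vertex if and only if one of these two subgraphs does. The theorem follows by induction.

*Case 2: no spherical set separates, but some $\operatorname{lk}(v)$ is spherical.* Then $V=\{v\}\cup\operatorname{lk}(v)$, since otherwise the link would separate. Thus $G_v$ has finite index in $G=G_v\times G_{\operatorname{lk}(v)}$, and $G$ is semistable if and only if $v$ is not bad. The other vertices have finite groups, so they are not bad.

*Case 3: no spherical set separates and no link is spherical.* Then no vertex is bad, and $G$ is semistable by Proposition 2. ∎

## 5. Finitely generated vertex groups

A finitely generated group is called *semistable* if its Cayley graph becomes semistable after attaching, at every vertex, 2-cells for some finite set of relators [7; 10, §5]. In [10, §5], the Mihalik–Tschantz theorem is identified as the obstacle to treating finitely generated vertex groups. Proposition 2 removes that obstacle in the one-ended case.

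**Corollary 4.** *If the vertex groups are finitely generated, $\Gamma$ is not complete, and $G$ is one-ended, then $G$ is semistable.*

*Proof.* A separating spherical set would split $G$ as a nontrivial amalgam over a finite group, giving more than one end. So there is no such set. A spherical link would then force $\Gamma$ to be complete, as in Case 2 above. Hence Proposition 2 applies. ∎

We make no claim about finitely generated graph products with more than one end, since the proof of Lemma 3 uses simple connectivity.
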